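\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^{\frown}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite and infinite imperturbability in the Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ongay-Valverde and Tveite translated the rearrangement numbers into highness properties of oracles and asked four questions about them. We answer all four. Our main result separates the finite and the infinite forms of Riemann's theorem. There is an oracle such that every conditionally convergent series it computes can be computably rearranged to diverge to infinity, while one such series cannot be computably rearranged to converge to a new sum. The proof uses a new forcing whose conditions are linear recurrences. We also show that some noncomputable degree is not weakly imperturbable, that some computably traceable degree is, and that a weakly imperturbable degree is an evasion degree or computes a bi-immune set. Finally, by effectivizing a theorem of Rodrigues, we identify the imperturbable degrees as those that are high or DNC.
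\end{abstract}

\section{Introduction}

Many cardinal characteristics count the responses needed to meet every challenge of some kind. Rupprecht \cite{Ru1} and Brendle, Brooke-Taylor, Ng and Nies \cite{BBTNN} associated a class of oracles with each such characteristic, namely those which compute a challenge met by no computable response. For instance, $\mathfrak b$ gives the high degrees, $\mathfrak d$ the hyperimmune degrees, and $\mathrm{non}(\mathcal M)$ the degrees that are high or DNC. The weakest property in the resulting effective Cicho\'n diagram is the failure of computable traceability.

For the rearrangement number $\rr$ of Blass, Brendle, Brian, Hamkins, Hardy and Larson \cite{BBBHHL}, a challenge is a conditionally convergent series, and a response is a permutation after which the series no longer converges to its old sum. If we insist on a new finite sum, on an infinite sum, or on one of the two, we obtain $\rr_f$, $\rr_i$ and $\rr_{fi}$. Rodrigues \cite{Ro} recently proved that $\rr=\mathrm{non}(\mathcal M)$, and deduced that $\mathrm{cof}(\mathcal M)\le\rr_{fi}$.

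Ongay-Valverde and Tveite \cite{OT} introduced the analogs of $\rr$ and $\rr_{fi}$, the imperturbable and the weakly imperturbable degrees. They showed that high degrees and degrees of Schnorr randoms are imperturbable, that imperturbable degrees are high or DNC, and that hyperimmune degrees are weakly imperturbable. They asked whether imperturbability is exactly the analog of $\mathrm{non}(\mathcal M)$, whether weak imperturbability implies any known highness property, whether its finite and infinite cases can be separated, and whether it differs from mere noncomputability \cite[Questions 4.4--4.7]{OT}.

In this paper we answer these questions. The answers are shown in Figure \ref{diagram}, where $f$-imperturbable and $i$-imperturbable are the analogs of $\rr_f$ and $\rr_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={align=center,font=\small}]
\node (a) at (0,0) {Imperturbable\\$=$ high or DNC};
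\node (b) at (3.2,0) {Hyperimmune\\or DNC};
\node (c) at (6.3,0) {Weakly\\imperturbable};
\node (d) at (9.6,0) {$f$-imperturbable};
\node (e) at (12.7,0) {Non-\\computable};
\node (f) at (6.3,-1.6) {$i$-imperturbable};
\node (g) at (11,-1.6) {Evasion degree, or\\computes a bi-immune set};
\draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(d);
\draw[->] (d)--(e); \draw[->] (c)--(f); \draw[->] (f)--(g);
\end{tikzpicture}
\caption{Arrows are implications. No arrow in the top row reverses.}\label{diagram}
\end{figure}

The main result is the separation of the finite and infinite cases, Theorem \ref{main}. Forcing with products of finite sets, as in Silver forcing, cannot prove it, since the generic is then weakly imperturbable (Theorem \ref{twin}). We instead force with trees generated by linear recurrences in the plane. Linearity keeps every computable permutation from giving a certain series a new finite sum. The harder task is to send all series to infinity. We show that if the direct attempt to do so fails, then suitable weighted sums of the series behave like polynomials in the generic, and polynomials can be kept away from zero.

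Several ingredients come from earlier work. Theorem \ref{dnc} is a direct effectivization of \cite{Ro}. Steinitz's theory of vector series was applied to rearrangement numbers in \cite{BBBHHL}. The parity construction in Theorem \ref{twin} is similar in spirit to one of Miller and Solomon \cite{MS}, and recognizing polynomials by iterated differences goes back to Fr\'echet \cite{Fr}. It is reported in \cite{OT} that Greenberg, Igusa, Kuyper, Magidor and Turetsky obtained results overlapping with that paper; we have not seen their work.

\section{Imperturbability}

\subsection{Definitions}

We identify a series with its sequence $a=(a_n)$ of terms. As in \cite{OT}, series computed by an oracle have rational terms.

\begin{definition}
A conditionally convergent series $a$ is
\begin{itemize}
\item \emph{imperturbable} if $\sum a_{p(n)}=\sum a_n$ for every computable permutation $p$;
\item \emph{$f$-imperturbable} if no computable rearrangement of it converges to a real number other than $\sum a_n$;
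\item \emph{$i$-imperturbable} if no computable rearrangement of it diverges to $+\infty$ or $-\infty$;
\item \emph{weakly imperturbable} if it is both $f$-imperturbable and $i$-imperturbable.
\end{itemize}
An oracle has one of these properties if it computes a series that does.
\end{definition}

A computable \emph{predictor} consists of an infinite computable set $D$ and a computable map $\pi:\omega^{<\omega}\to\omega$. It predicts $g$ if $\pi(g\restrict n)=g(n)$ for almost all $n\in D$. An oracle has \emph{evasion degree} if it computes a function that no computable predictor predicts. Every hyperimmune degree is an evasion degree, by \cite{Ku} and \cite[Theorem 2.13]{OT}. A set is \emph{bi-immune} if neither it nor its complement has an infinite computable subset.

An oracle $X$ is \emph{computably traceable} if for every $g\le_T X$ there is a computable sequence of finite sets, the $n$th having at most $n+1$ elements and containing $g(n)$. By Terwijn and Zambella \cite{TZ}, the bound $2^n$ gives the same class, and these are the oracles that are low for Schnorr tests.

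\begin{theorem}
The questions on rearrangement in \cite{OT} have the following answers.
\begin{center}\upshape\small
\begin{tabular}{|c|l|c|}
\hline Question & Highness properties & Result\\
\hline 4.4 & imperturbable $\Leftrightarrow$ high or DNC & \ref{dnc}\\
\hline 4.5 & weakly imperturbable $\Rightarrow$ evasion degree or computes a bi-immune set & \ref{upper}\\
 & weakly imperturbable $\not\Rightarrow$ not computably traceable & \ref{silver}\\
\hline 4.6 & $f$-imperturbable $\not\Rightarrow$ $i$-imperturbable & \ref{main}\\
 & $f$-imperturbable $\not\Rightarrow$ weakly imperturbable & \ref{main}\\
\hline 4.7 & noncomputable $\not\Rightarrow$ $f$-imperturbable or $i$-imperturbable & \ref{sacks}\\
\hline
\end{tabular}
\end{center}
\end{theorem}

A \emph{list} is a finite sequence of distinct natural numbers. For a list or finite set $S$, we write $a(S)=\sum_{n\in S}a_n$. We write $\ell_1$ for the space of absolutely summable sequences.

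\begin{definition}
A \emph{form} is a finitely supported function $f:\omega\to\Q\cap[-1,1]$. It acts on sequences by $f(b)=\sum f(n)b_n$, and it is \emph{beyond $m$} if it vanishes below $m$. A sequence $b$ is \emph{computably positive} if there is a computable sequence of forms $f_m$ such that $f_m$ is beyond $m$ and $f_m(b)\ge1$ for all $m$.
\end{definition}

Forms with disjoint supports can be added. So it is enough that $f_m(b)$ have a nonzero limit in $[-\infty,\infty]$, and the lower bound $1$ can be raised to any computable function of $m$.

\subsection{Forms and permutations}

\begin{lemma}\label{forms}
For each computable permutation $p$ there is a computable sequence of forms $f^p_m$, with $f^p_m$ beyond $m$, such that
\[f^p_m(a)\longrightarrow\sum a_{p(n)}-\sum a_n\]
whenever $\sum a_n$ converges and $\sum a_{p(n)}$ exists in $[-\infty,\infty]$. Hence a conditionally convergent series that is not computably positive is weakly imperturbable.
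\end{lemma}

\begin{proof}
Take the shortest initial segment of $p$ that contains all numbers below $m$, and let $f^p_m$ be the indicator function of its other entries.
\end{proof}

\begin{lemma}\label{indep}
Let $b^1,\dots,b^c$ be linearly independent modulo $\ell_1$. For all $m$ and all $\delta\in\R^c$ there is a finitely supported $f:\omega\to[-1,1]$, vanishing below $m$, with $f(b^j)=\delta_j$ for all $j$.
\end{lemma}

\begin{proof}
The attainable vectors form a symmetric convex set. If it is not $\R^c$, it lies in a half-space. Then the values $f(b)$ are bounded for some nontrivial combination $b$ of the $b^j$, so $b\in\ell_1$.
\end{proof}

The next lemma is standard; see \cite{BG,GS}.

\begin{lemma}\label{round}
Give $\R^c$ the maximum norm, and let $v_t$, for $t$ in a finite set $I$, be vectors of norm at most $\eps$.
\begin{enumerate}[(a)]
\item For each $w\in[0,1]^I$ there is $S\subseteq I$ such that $\sum_Sv_t$ is within $c\eps$ of $\sum_Iw_tv_t$.
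\item Each nonempty $S\subseteq I$ can be ordered so that, for every $k\le|S|$, the first $k$ vectors have sum within $2c\eps$ of $\frac{k}{|S|}\sum_Sv_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of the polytope $\{w'\in[0,1]^I:\sum w'_tv_t=\sum w_tv_t\}$ has at most $c$ coordinates outside $\{0,1\}$. Rounding these gives (a). The Steinitz lemma \cite{GS} says that vectors of norm at most $1$ with sum zero, in a normed space of dimension $c$, can be ordered so that all partial sums have norm at most $c$. For (b), apply it after subtracting the mean.
\end{proof}

\begin{lemma}\label{assemble}
Let $a$ be bounded, and let $S_0,S_1,\dots$ be a computable sequence of disjoint lists. Suppose there are $\delta>0$ and $C$ such that
\[a(S_0)+\dots+a(S_{k-1})+a(S)\ge\delta k-C\]
for every $k$ and every initial segment $S$ of $S_k$. Then some computable rearrangement of $a$ diverges to $+\infty$.
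\end{lemma}

\begin{proof}
Enumerate the lists in order, skipping numbers already enumerated. After $S_k$, if $k$ is a square, also enumerate the least missing number. This gives a computable permutation. By the end of step $k$ at most $\sqrt k+1$ extra numbers have been inserted, so the partial sums during that step are at least $\delta k-O(\sqrt k)$.
\end{proof}

\begin{lemma}\label{trace}
If $X$ is computably traceable and $a\le_TX$ is convergent and computably positive, then some computable rearrangement of $a$ diverges to $+\infty$.
\end{lemma}

\begin{proof}
Rescale so that $|a(I)|\le1$ for every interval $I$. Computably choose successive intervals $I_k$ and forms $f_k$ supported in $I_k$ with $f_k(a)\ge20(k+2)$. The weights $w=(1+f_k)/2$ on $I_k$ satisfy $\sum_{I_k}w_na_n\ge10(k+2)-\frac12$.

A trace gives at most $k+1$ candidates for $a\restrict I_k$, and we discard those with an entry outside $[-1,1]$. Apply both parts of Lemma \ref{round} to the remaining candidates simultaneously, finding the list $S_k$ by a finite search. Then $a(S_k)\ge7k+16$, and every initial segment of $S_k$ has sum at least $-3(k+1)$. Lemma \ref{assemble} applies.
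\end{proof}

By Lemmas \ref{forms} and \ref{trace}, weak imperturbability and $i$-imperturbability coincide for computably traceable oracles.

\subsection{Imperturbability results}

We begin with the implications. The first is an adaptation of the proof of $\rr=\mathrm{non}(\mathcal M)$ in \cite{Ro}.

\begin{theorem}\label{dnc}
An oracle $X$ is imperturbable if and only if it is high or DNC, that is, weakly meager engulfing.
\end{theorem}

\begin{proof}
By \cite[Theorems 3.5 and 3.16]{OT} and Rupprecht's characterization of weakly meager engulfing oracles \cite{Ru1}, it remains to treat an $X$ that is DNC and not high. By \cite{KMS}, $X$ computes a function $e$ that agrees only finitely often with each computable function. Let $Y(k)$ code the tuple $(e(\langle k,i\rangle))_{i<8^{k+1}}$.

If $(B_k)$ is a computable sequence of finite sets with $|B_k|\le8^{k+1}$, then $Y(k)\notin B_k$ for almost all $k$. Otherwise $e$ would agree infinitely often with a computable function sending $\langle k,i\rangle$ to the $i$th entry of the tuple coded by the $i$th member of $B_k$. Also, as $X$ is not high, there is a computable $N$ with $Y(k)<N(k)$ infinitely often \cite{Ma}.

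Partition $\omega$ into successive intervals $I_k$ of size $2^{N(k)+k+1}$. On $I_k$ choose pairwise orthogonal $\pm1$-valued vectors $v_{k,i}$, for $i<N(k)$, each with sum zero. Let $a\restrict I_k$ be $v_{k,Y(k)}/|I_k|$ if $Y(k)<N(k)$, and zero otherwise. Then $a\le_TX$ and $a\notin\ell_1$.

A computable permutation $p$ induces an order on $I_k$. Let $B_k$ be the set of $i$ such that $|v_{k,i}(S)|>2^{-k}|I_k|$ for some initial segment $S$ of this order. For such an $i$ we have $|v_{k,i}(S)|>2^{-k-1}|I_k|$ for one of the $2^{k+1}$ nonempty initial segments whose size is a multiple of $2^{-k-1}|I_k|$. Bessel's inequality gives $\sum_iv_{k,i}(S)^2\le|I_k|^2$ for each $S$. Hence $|B_k|\le8^{k+1}$.

So for almost all $k$, the block $I_k$ contributes at most $2^{-k}$ in absolute value to every partial sum of $\sum a_{p(n)}$. Each block eventually contributes zero. Thus $\sum a_{p(n)}=0$ for all computable $p$, including the identity.
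\end{proof}

The terms of an $X$-computable series need not tend to zero at an $X$-computable rate. For the next theorem we therefore need lists whose quality does not depend on the terms being small.

\begin{lemma}\label{onesided}
There is a computable function $H$ with the following property. If $I$ is finite and $v^1,\dots,v^c\in[-1,1]^I$ have $\ell_1$ norm at least $H(c)$, then there are a list $S$ in $I$ and signs $s_j$ such that $s_jv^j(S)\ge1$, and $s_jv^j(S')\ge-1$ for all initial segments $S'$ of $S$.
\end{lemma}

\begin{proof}
Put $E=6c$, $K=8E+2$, $\kappa=8c^2K$ and $H(c)=2^c\kappa^{2c^2+1}\cdot8cKE$. For each $i\le c$, choose $I_i\subseteq I$ on which every $v^j$ is either nonnegative or negative throughout, in such a way that the numbers $m_{ij}=\sum_{t\in I_i}|v^j_t|$ satisfy $m_{ii}\ge2^{-c}H(c)$.

Successively choose $\theta_i\in\{\kappa^{-1},\dots,\kappa^{-2c^2-1}\}$ so that, for each $j$, the nonzero numbers among the $\theta_im_{ij}$ differ pairwise by a factor of at least $\kappa$. This is possible because each $j$ and each earlier index exclude at most two values. Let $w=\sum_i\theta_i1_{I_i}\in[0,1]^I$, and let $s_j$ be the sign of $v^j$ on the $I_i$ for which $\theta_im_{ij}$ is largest. Let $P_j$ and $N_j$ be the $w$-weighted sums of the positive and negative parts of $s_jv^j$. Then
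\[P_j\ge8cKE,\qquad N_j\le cP_j/\kappa=P_j/(8cK).\]

Apply Lemma \ref{round} to these $2c$ parts. We get a list, of length $n$ say, whose first $k$ entries have positive and negative masses within $E$ of $kP_j/n$ and $kN_j/n$. On any consecutive segment of length at least $Kn/P_j$, the sum of $s_jv^j$ is therefore at least $K/2-4E=1$.

Call $k<n$ bad for $j$ if the (at most) $\lfloor Kn/P_j\rfloor$ entries following the first $k$ have negative mass greater than $1$. By double counting, the number of such $k$ is at most $(Kn/P_j)(N_j+E)\le n/(4c)$. So some $k\le n/2$ is bad for no $j$. Delete the first $k$ entries. Since $n/2\ge Kn/P_j$, the remaining list is as required.
\end{proof}

\begin{theorem}\label{upper}
If $X$ is $i$-imperturbable, then $X$ has evasion degree or computes a bi-immune set.
\end{theorem}

\begin{proof}
Suppose neither conclusion holds. In particular, $X$ is hyperimmune-free. Let $a\le_TX$ be conditionally convergent, with $|a_n|\le1$. We can compute finite sets $Q_l$ with $a\restrict l\in Q_l$. Bounding an $X$-computable search, we can also compute a partition into successive intervals $I_k$ such that $\sum_{I_k}|a_n|\ge H(|Q_{\min I_k}|)$.

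Some computable predictor predicts $k\mapsto a\restrict I_k$. So for $k$ in an infinite computable set, we can compute at most $|Q_{\min I_k}|$ candidates, one of which is $a\restrict I_k$. Discard those that violate the hypotheses of Lemma \ref{onesided} for $c=|Q_{\min I_k}|$, and apply that lemma to the rest, with repetitions if needed. Enumerate the resulting lists as $S_0,S_1,\dots$.

The set $\{k:a(S_k)>0\}$ is not bi-immune, so the sign of $a(S_k)$ is constant on an infinite computable set. Lemma \ref{assemble} applies to the corresponding lists, for either $a$ or $-a$.
\end{proof}

We turn to the negative results. Call $Y\in2^\omega$ \emph{twinned} if every $\Pi^0_1$ class containing $Y$ has two distinct members that differ in only finitely many places.

\begin{theorem}\label{twin}
If $X$ computes a twinned set, then $X$ is weakly imperturbable.
\end{theorem}

\begin{proof}
Let $K_0,K_1,\dots$ be an effective list of the $\Pi^0_1$ classes. A nonempty finite set $D$ is a \emph{shift} of $K_e$ if both $Z$ and $Z\triangle D$ lie in $K_e$ for some $Z$. By compactness this is a $\Pi^0_1$ property. At stage $x$, for $e=0,\dots,x$ in turn, let $D_{e,x}$ be the nonempty subset of $[0,x]$ of least canonical index that has not yet been refuted as a shift of $K_e$, and whose maximum differs from that of each $D_{e',x}$ with $e'<e$. Leave it undefined if there is none.

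By induction on $e$, either $D_{e,x}$ settles on a shift of $K_e$, or it takes each value only finitely often. Indeed, given this for $e'<e$, the eligibility of a fixed $D$ is eventually constant: $D$ is eventually eligible exactly when it is a shift whose maximum differs from those of the earlier limits. In particular, $D_{e,x}$ settles if $K_e$ has infinitely many shifts.

As the maxima are distinct, we can compute $P_x\subseteq[0,x]$ meeting every $D_{e,x}$ in an odd number of points. Define conditionally convergent series by
\[a^Z_{2x}=-a^Z_{2x+1}=\frac{(-1)^{|Z\cap P_x|}}{x+1}.\]
Let $Y$ be twinned, and suppose forms $f_m$ witness that $a^Y$ is computably positive. Then $Y$ lies in the $\Pi^0_1$ class $K=\{Z:\forall m\ f_m(a^Z)\ge1\}$. Considering the classes $K\cap[Y\restrict n]$, we see that $K$ has infinitely many shifts. So it has a shift $D$ with $|D\cap P_x|$ odd for almost all $x$. This gives two members of $K$ whose series are eventually negatives of each other, which is absurd. By Lemma \ref{forms}, $a^Y$ is weakly imperturbable.
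\end{proof}

\begin{corollary}\label{silver}
There is a computably traceable, weakly imperturbable oracle. Thus weak imperturbability implies no property in the effective Cicho\'n diagram.
\end{corollary}

\begin{proof}
We use computable Silver forcing, as in \cite{Ru2}. Conditions are computable $\{0,1\}$-valued functions with computable coinfinite domain. Given a $\Pi^0_1$ class, either a finite extension of the condition avoids it, or it contains every completion of the condition. So a sufficiently generic set is twinned.

Given a functional $\Phi$, suppose that no finite extension forces a value of $\Phi$ to diverge. At step $m$, with $m$ undefined places reserved, run through the $2^m$ assignments to these places. For each, fix finitely many unreserved places so that $\Phi(m)$ converges. Then reserve the least remaining place. The resulting condition gives a computable trace with bound $2^m$.
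\end{proof}

To obtain new finite sums we use the following device. A \emph{window} is an interval divided into two lists $S$ and $S'$. It \emph{carries $\delta$ for $a$ with error $\eta$} if, for every $\alpha\in[0,1]$, the sum of $a$ over the first $\lfloor\alpha|S|\rfloor$ entries of $S$ is within $\eta$ of $\alpha\delta$, and the sum over the first $\lfloor\alpha|S'|\rfloor$ entries of $S'$ is within $\eta$ of $-\alpha\delta$.

\begin{lemma}\label{window}\leavevmode
\begin{enumerate}[(a)]
\item Let $b^1,\dots,b^c$ be convergent series, linearly independent modulo $\ell_1$, and let $\delta\in\R^c$. There are windows, arbitrarily far out, that carry $\delta_j$ for $b^j$ for all $j$ with arbitrarily small error.
\item Let $a$ be convergent and $\delta\ne0$. Suppose a computable sequence of successive windows carries $\delta$ for $a$ with errors tending to zero. Then $a$ has computable rearrangements with sums $\sum a_n+\delta$ and $+\infty$.
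\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go so far out that all interval sums of the $b^j$ are at most $\eps$ in absolute value. By Lemma \ref{indep}, take $f$ supported in an interval $I$ there with $f(b^j)=2\delta_j$. Round the weights $(1+f)/2$ to a set $S$ by Lemma \ref{round}(a), and order $S$ and $S'=I\setminus S$ by Lemma \ref{round}(b). The error is at most $(3c+3)\eps$.

(b) Let the windows be $I_m=S_m\cup S'_m$. Enumerate the numbers below $I_0$, and then $S_0$. At step $m$, enumerate the gap between $I_m$ and $I_{m+1}$ in order. Then merge $S'_m$ with $S_{m+1}$, placing the $k$th entry of a list of length $n$ at time $k/n$. At the start of step $m$ the partial sum is $a([0,\max I_m])-a(S'_m)=\sum a_n+\delta+o(1)$, and it varies by $o(1)$ during the step. For $+\infty$, apply Lemma \ref{assemble} to the $S_m$ if $\delta>0$, and to the $S'_m$ if $\delta<0$.
\end{proof}

Riemann's proof shows that a computable oracle is neither $f$-imperturbable nor $i$-imperturbable. The converse fails.

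\begin{theorem}\label{sacks}
There is a noncomputable $X$ that is neither $f$-imperturbable nor $i$-imperturbable.
\end{theorem}

\begin{proof}
Let $X$ be sufficiently generic for forcing with computable perfect subtrees of $2^{<\omega}$. Then $X$ is noncomputable. Fix a condition $T$ and a functional with rational values. As usual, we can either force it to be partial, or assume that it gives a sequence $a^Y$ for every $Y\in[T]$.

Suppose there are a node and a rational $\eps>0$ such that, densely above that node, one can find arbitrarily late intervals with sum of absolute value greater than $\eps$. Then fusion gives a condition on which every series diverges. So we may assume otherwise, in which case $a^Y$ converges for comeager many $Y\in[T]$.

\emph{Case 1: some finite-dimensional subspace of $\R^\omega/\ell_1$ contains the classes of $a^Y$ for nonmeager many $Y$.} Let $e_1,\dots,e_d$ represent a basis. For each $M$, the set of $Y$ such that $\|a^Y-\sum\lambda_ie_i\|_1\le M$ for some $\lambda\in[-M,M]^d$ is closed. One of these sets contains all branches above some node, and we restrict $T$ to them. The map $Y\mapsto\lambda$ is now well defined, bounded and of closed graph, hence continuous. So all dense sets of branches give the same span modulo $\ell_1$.

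Choose computable branches whose series $b^1,\dots,b^c$ give a basis of this span. The $b^j$ converge, since the branches with convergent series are also dense. If $a^X\notin\ell_1$, then $a^X=\sum\mu_jb^j$ modulo $\ell_1$ with some $\mu_i\ne0$. By Lemma \ref{window}(a), we can search for successive windows carrying $1$ for $b^i$ and $0$ for the other $b^j$, the $m$th with error $2^{-m}$. These carry $\mu_i$ for $a^X$ with errors tending to zero.

\emph{Case 2: otherwise.} Through any finitely many nodes we can then choose, one at a time, branches whose series are convergent and linearly independent modulo $\ell_1$. At stage $m$ of a fusion, search for extensions of the current nodes and a new window that carries $1$ with error $2^{-m}$ for all of them. Then split each node. The search succeeds by Lemma \ref{window}(a), so we obtain a condition and a computable sequence of windows that works for all its branches.

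In either case, Lemma \ref{window}(b) supplies both rearrangements.
\end{proof}

\section{The Finite and Infinite Cases}

\subsection{Definitions}

We give $\R^2$ the Euclidean norm and write $B(c,\rho)$ for a closed disc. Let $B_0=B((\frac32,\frac32),\frac14)$, and let $R$ be the counterclockwise rotation by a right angle. The \emph{height} of a finite subset of $\Q^2$ is the least integer $D\ge1$ such that some invertible rational matrix maps it into $\Z^2\cap B(0,D)$. An upper bound for the height can be computed by clearing denominators.

We first define a computable, finitely branching tree $T_0$ of sequences of points in $B_0\cap\Q^2$. Each node $\sigma$ has a \emph{register} $r(\sigma)\in\Q^2$, starting with $r(\emptyset)=(\frac32,\frac32)$. Given the nodes of level (that is, length) $j$, compute a bound $D$ for the height of their registers, and put $h_j=2^{-j-2}/D$. The successors of $\sigma$ are the $\sigma\concat z$ with $z\in h_j\Z^2\cap B_0$, and
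\begin{equation}\label{register}
r(\sigma\concat z)=z+\eps_jR\,r(\sigma).
\end{equation}
Here $0<\eps_j\le2^{-j}/12$, so all registers lie in $[1,2]^2$ and have norm less than $3$. We choose the rational $\eps_j$ so as to maintain:
\begin{equation}\label{pairs}
\text{distinct nodes of the same level have linearly independent registers.}
\end{equation}
To see that this can be done, consider the determinant of $z+\eps Rr(\sigma)$ and $z'+\eps Rr(\sigma')$ as a polynomial in $\eps$. If $\sigma\ne\sigma'$, its quadratic coefficient is nonzero by induction. If $\sigma=\sigma'$, $z\ne z'$ and the constant term vanishes, then $z-z'$ is a nonzero multiple of $z$. The linear coefficient is then a nonzero multiple of $\langle z,r(\sigma)\rangle>0$. So only finitely many values of $\eps_j$ are excluded.

\begin{definition}
A \emph{condition} is a subtree $T\subseteq T_0$ given by a stem, a rational \emph{radius} $\rho>0$, an infinite computable set of \emph{free} levels at or above the stem, and the following computable rational data for each level $j$ at or above the stem.
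\begin{itemize}
\item If $j$ is free, a \emph{center} $c_j$ and a \emph{mesh} $h_j>0$ such that $B(c_j,\rho)\subseteq B_0$ and $Z_j=h_j\Z^2\cap B(c_j,\rho)$ is nonempty. The successors of a node $\sigma$ of level $j$ are the $\sigma\concat z$ with $z\in Z_j$.
\item If $j$ is not free, a matrix $C_j$. The only successor of $\sigma$ is $\sigma\concat C_jr(\sigma)$.
\end{itemize}
We require $h_jD_j\to0$ along the free levels, where $D_j$ is the height of the registers on level $j$ of $T$. Conditions are ordered by inclusion.
\end{definition}

The tree $T_0$ is a condition, and so is the restriction $T_\sigma$ of a condition to the nodes comparable with $\sigma$. We also get a condition if we multiply all meshes by a fixed positive integer and computably pass to smaller discs of a common radius, provided the new $Z_j$ are nonempty. A branch is determined by its entries at the free levels, so we identify $[T]$ with $\prod_jZ_j$.

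To a branch $z=(z_j)$ we attach the conditionally convergent series $a(z)$ with terms
\[a_{2j}=-a_{2j+1}=\frac{\text{first coordinate of }z_j}{j+1}.\]
Note that $a(z)$ is linear in $z$.

\begin{definition}
A \emph{bundle} in $T$ is a nonempty set $F$ of nodes of the same level, at or above the stem. A \emph{linear extension} of $F$ is obtained by steps of the form
\[F\longmapsto\{\sigma\concat Cr(\sigma):\sigma\in F\}\subseteq T,\]
where $C$ is a rational matrix. We call $F$ \emph{$\theta$-good} if some rational linear functional $L$ satisfies $|L(r(\sigma))-1|\le\theta$ on $F$, and $h_jD_j\le\theta$ for all free $j$ from the level of $F$ on.
\end{definition}

A step as above acts on the registers by the matrix $C+\eps_jR$. This is invertible by \eqref{pairs} if $|F|\ge2$, and can be replaced by an invertible matrix with the same effect if $|F|=1$. So linear extension preserves height and goodness. Moreover, a family of branches $(z_\sigma)_{\sigma\in F}$ through the nodes of $F$ is an infinite linear extension exactly when its entries at each later free level are a linear function of the original registers $r(\sigma)$.

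\subsection{Fusion}

Throughout, $T$ is a condition of radius $\rho$, and $\theta\le\rho/20$ is a positive rational.

\begin{lemma}\label{steer}
Let $F$ be a $\theta$-good bundle in $T$.
\begin{enumerate}[(a)]
\item Given rational targets $y_j\in B(c_j,\rho-4\theta)$, there are arbitrarily long linear extensions of $F$ whose new entries at each free level $j$ are within $4\theta$ of $y_j$.
\item For each $w\in F$ there is a condition $T'\subseteq T_w$ of radius $\rho/2$ such that every node of $T'$ extending $w$ belongs to a linear extension of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a free level $j$, let $L$ witness that the current bundle is good. The map $r\mapsto L(r)y_j$ sends its registers to within $3\theta$ of $y_j$. Write this map as $MU$, where $U$ witnesses that the height is at most $D_j$. Round the entries of $M$ to the nearest multiples of $h_j$. This moves the values into $h_j\Z^2$ and changes them by at most $h_jD_j\le\theta$.

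(b) Rescale $L$ to $L_0$ with $L_0(r(w))=1$, so that $|L_0(r(\sigma))-1|\le3\theta$ on $F$. Let $q$ be a common denominator of the values $L_0(r(\sigma))$. If $z\in qh_j\Z^2\cap B(c_j,\rho/2)$, then all the entries $L_0(r(\sigma))z$ lie in $Z_j$, since $9\theta<\rho/2$. Extend $F$ by (a) until these sets of $z$ are nonempty at all remaining free levels. Let $T'$ use them above the node extending $w$.
\end{proof}

Our main way of extending $T$ is the following procedure, which we call \emph{$\theta$-fusion}. Start with a bundle $F$ consisting of one node, so long that $F$ is $\theta$-good and $3\eps_j\le\theta/2$ from its level on. Stage $s\ge1$ has three steps.
\begin{enumerate}[(1)]
\item Compute a bound $D$ for the height of the registers of $F$, and put $k_s=|F|(4sD+1)^2$.
\item Perform a \emph{task}: search for a finite linear extension of $F$ with some specified property, and replace $F$ by it.
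\item Extend $F$ by Lemma \ref{steer}(a), with targets $c_j$, until it reaches a free level $j$ with $h_j\le\theta/(4sD)$. Choose an integer multiple $h'_j$ of $h_j$ between $\theta/(4sD)$ and $\theta/(2sD)$. Replace $F$ by
\[\{\sigma\concat z:\sigma\in F,\ z\in h'_j\Z^2\cap B(c_j,\theta/2)\}.\]
\end{enumerate}
The new bundle is nonempty and has at most $k_s$ nodes. Its registers are within $\theta$ of $c_j$, so it is $\theta$-good: let $L$ be the first coordinate divided by that of $c_j$. If every task succeeds, the bundles generate a condition of radius $\theta/2$. Its free levels are those chosen in (3), and at the $s$th of them the product of mesh and height is at most $\theta/(2s)$.

Note that $k_s$ is known before the task is performed. This is what gives traceability.

\begin{lemma}\label{total}
For each Turing functional $\Phi$ there is a condition $T'\subseteq T$ such that one of the following holds.
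\begin{enumerate}[(a)]
\item $T'$ has radius $\rho/2$, and there is an $m$ such that $\Phi^z(m)$ diverges for all $z\in[T']$.
\item $\Phi^z$ is total for all $z\in[T']$, and a single computable trace with bound $m+1$ traces all these functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Use fusion. The task at stage $s$ is to make $\Phi(m)$ converge on every node for every $m\le k_s$, treating one node and one $m$ at a time. If a search fails, Lemma \ref{steer}(b) gives (a). Otherwise, given $m$, take the first $s$ with $m\le k_s$. The bundle that decides $\Phi(m)$ at stage $s$ has one node if $s=1$, and at most $k_{s-1}<m$ nodes otherwise. This gives (b).
\end{proof}

The fixed radius in alternative (a) is essential for the next lemma.

\begin{lemma}\label{nolimit}
For each computable permutation $p$ there is a condition $T'\subseteq T$ such that for no $z\in[T']$ does $p$ rearrange $a(z)$ to a different finite sum.
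\end{lemma}

\begin{proof}
Let $g_m(z)=f^p_m(a(z))$ and $\kappa=\rho/40$. Let $\Phi^z(s)$ search for $m,m'\ge s$ with
\[|g_m(z)-g_{m'}(z)|\ge\kappa|g_m(z)|.\]
If $\Phi^z$ is total, then $g_m(z)$ has no finite nonzero limit. So by Lemma \ref{forms} it suffices to rule out alternative (a) of Lemma \ref{total}.

Suppose $\Phi(s)$ diverges on a condition $T'$ of radius $\rho'=\rho/2$. Choose $\sigma\in T'$ at a free level $n$, so high that $g_s$ has a constant value $\gamma$ on $[T'_\sigma]$ and all meshes of $T'$ from $n$ on are at most $\rho'/4$. Fix $m>\max(s,2n+1)$. Then
\begin{equation}\label{almostconstant}
|g_m-\gamma|<\kappa|\gamma|\quad\text{on }[T'_\sigma].
\end{equation}

Now allow arbitrary vectors $u_j\in\R^2$ at the free levels $j\ge n$, and generate the registers and the other entries by \eqref{register} and the matrices of $T'$. The value of $g_m$ on the resulting sequence is an affine function of finitely many of the $u_j$, say $G(u)=G(0)+\sum_j\langle\xi_j,u_j\rangle$.

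Put $u^*_n=-\eps_nRr(\sigma)$, and $u^*_j=0$ for $j>n$. This choice sets the register to zero, after which all entries are zero. Since $g_m$ does not involve $z_0,\dots,z_n$, we have $G(u^*)=0$. On actual branches $|u_j-u^*_j|\le4$, so
\[|g_m|\le4\sum_j|\xi_j|\quad\text{on }[T'_\sigma].\]
On the other hand, each $Z_j$ of $T'$ with $j\ge n$ has width at least $\rho'$ in every direction. So $g_m$ varies by at least $\rho'\sum_j|\xi_j|$ on $[T'_\sigma]$. Together with \eqref{almostconstant}, this gives
\[(1-\kappa)|\gamma|\le\frac4{\rho'}\cdot2\kappa|\gamma|=\frac25|\gamma|.\]
But $\gamma\ne0$ by \eqref{almostconstant}, a contradiction.
\end{proof}

\subsection{The separation}

\begin{theorem}\label{main}
There is a computably traceable $X$ such that
\begin{enumerate}[(a)]
\item every $X$-computable conditionally convergent series has computable rearrangements diverging to $+\infty$ and to $-\infty$;
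\item some $X$-computable conditionally convergent series has no computable rearrangement converging to a different real number.
\end{enumerate}
Thus $X$ is $f$-imperturbable, but neither $i$-imperturbable nor weakly imperturbable.
\end{theorem}

The proof rests on the following claim, which we establish afterwards.

\begin{claim}\label{positive}
Suppose a Turing functional computes a rational sequence $b(z)\notin\ell_1$ from each $z\in[T]$. Then there is a condition $T'\subseteq T$ such that $b(z)$ is computably positive for all $z\in[T']$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{main}]
Build a descending sequence of conditions from $T_0$. Apply Lemma \ref{total} to every functional, and Lemma \ref{nolimit} to every computable permutation. Also, for every functional $\Phi$ with rational values, apply Lemma \ref{total} to the functional that on input $m$ computes $\Phi(m)$ and searches for $n$ with $\sum_{i<n}|\Phi(i)|\ge m$. In alternative (a), $\Phi^z$ is partial or in $\ell_1$ for every branch $z$. In alternative (b), go on to apply Claim \ref{positive}.

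By compactness some $z$ is a branch of all the conditions. Let $X$ code $z$. Then $X$ is computably traceable, and $a(z)$ witnesses (b). Every $X$-computable sequence outside $\ell_1$ is computably positive. So (a) follows from Lemma \ref{trace}, applied to a series and to its negative.
\end{proof}

Here is the idea behind the claim. We try to make a form positive on all nodes of a bundle at once. If this is impossible, then the values of $b$ on every linear extension of the bundle are linearly dependent modulo $\ell_1$. By \eqref{pairs} we can move one branch while keeping any chosen other branch fixed. So taking differences removes the other branches from the dependence one at a time, and shows that certain functions $f(b(z))$ are almost polynomials. Such functions change little under small displacements. A second fusion, which keeps its nodes close together, can then give them a common sign.

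We begin with this last step. Let $b$ be as in the claim. For a continuous $g:[T]\to\R$, let $\|g\|_T=\max|g|$ and $\Delta_vg(y)=g(y+v)-g(y)$, using the identification of $[T]$ with $\prod Z_j$. Call $g$ \emph{$(d,\eta)$-polynomial on $T$} if
\[|\Delta_{v_0}\cdots\Delta_{v_d}g(y)|\le\eta\|g\|_T\]
whenever all the points at which $g$ is evaluated lie in $\prod Z_j$.

\begin{lemma}\label{poly}
For each $d$ there is a rational $\eta_d>0$, depending only on $d$, with the following property. Suppose that for every $m$ there is a form $f_m$ beyond $m$ such that $g_m(z)=f_m(b(z))$ is $(d,\eta_d)$-polynomial on $T$ and $\|g_m\|_T\ge m$. Then the conclusion of Claim \ref{positive} holds.
\end{lemma}

\begin{proof}
By compactness, $f(b(z))$ depends on a computably bounded initial segment of $z$. So the stated properties of $f_m$ are decidable, and we may take the sequence $(f_m)$ to be computable.

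We use induction on $d$. Let $\eta_0=\frac12$. If $d=0$ and $m\ge2$, then $g_m$ has constant sign and $|g_m|\ge1$ on $[T]$, so $T$ itself works.

Let $d\ge1$ and $\kappa=2^{-d-1}\eta_{d-1}$. There is an integer $N\ge2/\eta_{d-1}$ such that every $P:\{0,\dots,N\}\to[-1,1]$ with $|\Delta_1^{d+1}P|\le1/N$ satisfies $|P(1)-P(0)|\le\kappa/2$. Indeed, a pointwise limit of counterexamples would be a bounded nonconstant polynomial on $\omega$. Put $\eta_d=1/N$. Applying this to $g_m/\|g_m\|_T$ along an arithmetic progression, and using the convexity of discs, we obtain for $y,y'\in[T]$:
\begin{equation}\label{near}
\text{if $y_j+N(y'_j-y_j)\in B(c_j,\rho)$ for all free $j$, then }|g_m(y')-g_m(y)|\le\tfrac\kappa2\|g_m\|_T.
\end{equation}

\emph{Case 1: there is $\tau\in T$ with $\|g_m\|_{T_\tau}<\kappa\|g_m\|_T$ for almost all $m$.} Choose $\tau'$ of the same level such that $\|g_m\|_{T_{\tau'}}=\|g_m\|_T$ for infinitely many $m$. A $d$-fold difference on $T_{\tau'}$ differs from the corresponding one on $T_\tau$ by a $(d+1)$-fold difference on $T$. So for infinitely many $m$, all $d$-fold differences of $g_m$ on $T_{\tau'}$ are bounded by
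\[(2^d\kappa+\eta_d)\|g_m\|_T\le\eta_{d-1}\|g_m\|_{T_{\tau'}}.\]
The induction hypothesis applies to $T_{\tau'}$.

\emph{Case 2: otherwise.} Use $\theta$-fusion with $\theta=\rho/(20N^2)$. We maintain that at each free level $j$ of $T$ passed after the initial node, all entries of the bundle are within $4\theta$ of one point of $B(c_j,\rho-\rho/N)$. Step (3) of the fusion respects this.

For the task at stage $s$, pick $w\in F$. Search for $m\ge\max(s,2/\kappa)$ and a computable $y\in[T_w]$ with $|g_m(y)|\ge\kappa\|g_m\|_T$. Extend $F$ by Lemma \ref{steer}(a), with targets $y_j+(c_j-y_j)/N$, until $g_m$ is decided. This maintains our requirement.

Take any node of the extended bundle, and continue it to a branch $y'$ using the later free entries of $y$. We check the hypothesis of \eqref{near}. It is trivial where $y'_j=y_j$. At any other old level, $y_j+N(y'_j-y_j)$ is within $(8N+4)\theta\le\rho/N$ of a point of $B(c_j,\rho-\rho/N)$. At a new level it is within $4N\theta\le\rho$ of $c_j$. Hence on every node $g_m$ has the sign of $g_m(y)$ and absolute value at least $\kappa m/2\ge1$. One of $\pm f_m$ serves as the $s$th form.
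\end{proof}

\begin{proof}[Proof of Claim \ref{positive}]
Attempt a fusion with $\theta=\rho/20$. The task at stage $s$ is to find a linear extension and a form $f$ beyond $s$ such that every node decides $f(b)\ge1$. If all tasks succeed we are done, so suppose the task fails at a bundle $F$. By Lemma \ref{indep}, for every infinite linear extension $(z_\sigma)_{\sigma\in F}$, the sequences $b(z_\sigma)$ are dependent. Here and below, spans and dependence are taken modulo $\ell_1$. In particular $|F|\ge2$. We will verify the hypothesis of Lemma \ref{poly} on an extension of $T$.

\medskip\noindent\textbf{Step 1: a dependence above one node.}
The infinite linear extensions of $F$ form a nonempty compact space. For $w\in F$ and $M\in\omega$, consider those for which
\[\Big\|b(z_w)-\sum_{\sigma\ne w}\lambda_\sigma b(z_\sigma)\Big\|_1\le M\quad\text{for some }\lambda_\sigma\in[-1,1].\]
These closed sets cover the space. By the Baire category theorem, after replacing $F$ by a linear extension, there is $w\in F$ such that $b(z_w)$ always lies in the span of the other $b(z_\sigma)$.

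Let $\sigma_1,\dots,\sigma_k$ be the other nodes. Take $L_0$ as in the proof of Lemma \ref{steer}(b). By \eqref{pairs}, for $1\le i\le k$ there is a rational linear functional $L_i$ with $L_i(r(w))=1$ and $L_i(r(\sigma_i))=0$. Let $q$ be a common denominator of all the values $L_i(r(\sigma))$, for $0\le i\le k$ and $\sigma\in F$. The same values are attained by linear functionals on any linear extension of $F$. So, extending $F$, we may computably choose $x_j\in qh_j\Z^2\cap B(c_j,\rho/4)$ at all remaining free levels $j$.

Let $\Lambda(t)$ be the set of sequences $y=(y_j)$, indexed by these levels, with $y_j\in qh_j\Z^2$ and $|y_j|\le t$. Fix a rational $\gamma>0$ with $\gamma\sum_{i=1}^k|L_i(r(\sigma))|\le\rho/4$ for all $\sigma\in F$. For $u_1,\dots,u_k\in\Lambda(\gamma)$, the entries
\[L_0(r(\sigma))\,x_j+\sum_{i=1}^kL_i(r(\sigma))\,u_{i,j}\]
lie in $h_j\Z^2$ and within $\rho/4+9\theta+\rho/4<\rho$ of $c_j$. So they define an infinite linear extension of $F$. Its branch through $w$ has free entries $x+u_1+\dots+u_k$, and its branch through $\sigma_i$ does not depend on $u_i$. For $y\in\Lambda(k\gamma)$, let $\beta(y)$ be the value of $b$ on the branch through $w$ with free entries $x+y$.

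Let $J=\{1,\dots,k\}\times\{0,\dots,k\}$, and let $\mathcal A$ be the family of graphs of functions from $\{1,\dots,k\}$ to $\{0,\dots,k\}$. Each $A\in\mathcal A$ is a $k$-element subset of $J$. For $u\in\Lambda(\gamma)^J$ put $u_A=\sum_{\iota\in A}u_\iota$. Each $A$ selects $k$ parameters, and so a linear extension as above. As $A$ varies, these extensions have at most $(k+1)^{k-1}$ different branches through each $\sigma_i$. Thus the $(k+1)^k$ sequences $\beta(u_A)$ lie in a span of dimension at most $k(k+1)^{k-1}$. We conclude that
\[(\beta(u_A))_{A\in\mathcal A}\text{ is dependent for every }u\in\Lambda(\gamma)^J.\]

\medskip\noindent\textbf{Step 2: almost constant coefficients.}
Choose a minimal $\mathcal E\subseteq\mathcal A$ such that $(\beta(u_A))_{A\in\mathcal E}$ is dependent for nonmeager many $u$. Since $\beta$ takes no value in $\ell_1$, we can write $|\mathcal E|=d+2$ with $d\ge0$. Using Baire category again, fix $M$ and a nonempty open set of $u$ for each of which there is $\lambda\in\R^{\mathcal E}$ with
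\begin{equation}\label{witness}
\sum_A|\lambda_A|=1,\qquad\Big\|\sum_A\lambda_A\beta(u_A)\Big\|_1\le M.
\end{equation}
By minimality, this open set contains a point $u^0$ at which every proper subfamily is independent. At $u^0$ the solution $\lambda$ of \eqref{witness} is unique up to sign, and $\mu=\min_A|\lambda_A|>0$. We keep this $\lambda$ fixed.

Put $t=\gamma/(2d+3)$. Let $0<\eps\le\mu/2$; its value will be chosen in Step 4. By compactness and uniqueness, if $n$ is large enough, then every $u$ that agrees with $u^0$ below level $n$ has a solution of \eqref{witness} within $\eps$ of $\lambda$ in the $\ell_1$ norm. Take such an $n$, also large enough that $4k^2qh_j\le t$ for all free $j\ge n$.

From now on we fix the parameters below $n$ to be those of $u^0$, and we write $\Lambda_n(t')$ for the set of tails, from level $n$ on, of members of $\Lambda(t')$. Given a form $f$, define
\[g_A(y)=f\big(\beta((u^0_A\restrict n)\concat y)\big),\qquad S(t')=\max\{|g_A(y)|:A\in\mathcal E,\ y\in\Lambda_n(t')\}.\]
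Since the coefficients of $f$ lie in $[-1,1]$, for all $u\in\Lambda_n(\gamma)^J$ we have
\begin{equation}\label{relation}
\Big|\sum_{A\in\mathcal E}\lambda_Ag_A(u_A)\Big|\le\eps\max_{A\in\mathcal E}|g_A(u_A)|+M.
\end{equation}

\medskip\noindent\textbf{Step 3: comparing radii.}
Let $t\le t'\le\gamma$, $A\in\mathcal E$ and $y\in\Lambda_n(t')$. Divide each coordinate of each $y_j/(qh_j)$ into $k$ integers that differ by at most one. This writes $y=\sum_{\iota\in A}u_\iota$, where $|u_{\iota,j}|\le|y_j|\le\gamma$ and $|u_{\iota,j}|\le t'/k+2qh_j$. Put $u_\iota=0$ for $\iota\notin A$.

Any other $A'\in\mathcal E$ shares at most $k-1$ elements with $A$. So $u_{A'}\in\Lambda_n(\alpha t')$, where $\alpha=1-1/(2k)$. Now \eqref{relation} gives $\mu|g_A(y)|\le S(\alpha t')+\eps S(t')+M$. Taking the maximum over $A$ and $y$, we get
\[S(t')\le\frac2\mu\big(S(\alpha t')+M\big).\]
Iterating from $\gamma$ until the radius is at most $t$, we obtain
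\begin{equation}\label{doubling}
S(\gamma)\le K\big(S(t)+M\big),
\end{equation}
where $K$ depends only on $k$, $d$ and $\mu$. In particular, $K$ does not depend on $\eps$, $n$ or $f$.

\medskip\noindent\textbf{Step 4: taking differences.}
Fix $A\in\mathcal E$, and let $A_0,\dots,A_d$ be the other members of $\mathcal E$. Choose $\iota_l\in A\setminus A_l$ for each $l\le d$. Suppose that $y+\sum_{l\in P}v_l\in\Lambda_n(t)$ for all $P\subseteq\{0,\dots,d\}$, so that each $v_l$ lies in $\Lambda_n(2t)$.

Define $u^P$ by starting from zero, adding $y$ in coordinate $\iota_0$, and adding $v_l$ in coordinate $\iota_l$ for each $l\in P$. All the $u^P_\iota$ and all the $u^P_{A'}$ lie in $\Lambda_n(\gamma)$, by the choice of $t$. We have $u^P_A=y+\sum_{l\in P}v_l$, while $u^P_{A_l}$ does not depend on whether $l\in P$. So in the alternating sum over $P$ of the sums in \eqref{relation}, all terms other than those of $A$ cancel. Hence
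\begin{equation}\label{differences}
\mu\,|\Delta_{v_0}\cdots\Delta_{v_d}g_A(y)|\le2^{d+1}\big(\eps S(\gamma)+M\big).
\end{equation}

Choose $\eps$ so small that $2^{d+1}\eps K/\mu\le\eta_d/2$. The branches through $w$ with free entries $x+((u^0_A\restrict n)\concat y)$, for $y\in\Lambda_n(t)$, form a condition $T^A\subseteq T$ with centers $x_j$, meshes $qh_j$ and radius $t$. By \eqref{doubling} and \eqref{differences}, if $S(t)$ is sufficiently large and is attained at $A$, then $f(b(z))$ is $(d,\eta_d)$-polynomial on $T^A$ and has norm $S(t)$ there.

As $b$ takes no value in $\ell_1$, there are forms beyond any $m$ for which $S(t)$ is as large as we wish. One $A$ therefore works for infinitely many $m$, and hence for all $m$. Lemma \ref{poly}, applied to $T^A$, completes the proof.
\end{proof}

\section{Questions}

Theorem \ref{main} separates the finite case from both the infinite case and the combined notion. The latter two agree on the computably traceable degrees, but we have not decided whether they agree everywhere.

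\begin{question}
Is every $i$-imperturbable oracle weakly imperturbable?
\end{question}

Every DNC function computes a bi-immune set \cite{JL}. A positive answer to the next question would strengthen that result and Theorem \ref{upper}.

\begin{question}
Does every $i$-imperturbable oracle compute a bi-immune set?
\end{question}

\begin{question}
Is there an evasion degree that is not weakly imperturbable?
\end{question}

\end{document}
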